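\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Av}{\mathsf{A}}
\DeclareMathOperator{\env}{env}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Richberg's theorem and the regularization of plurisubharmonic functions in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Richberg's theorem, a continuous strictly plurisubharmonic function of finitely many variables is a uniform limit of smooth plurisubharmonic functions. We settle the corresponding problem on the Hilbert space $\ell^2$, where the theorem fails in two distinct ways. There is a continuous strictly plurisubharmonic function which on no open set is a uniform limit of $C^1$ plurisubharmonic functions, and there is one of class $C^{1,1}$ which on no open set is a uniform limit of $C^2$ plurisubharmonic functions. Both results are sharp: Richberg's theorem does lead from local uniform continuity to $C^{1,1}_{\rm loc}$, and from $C^2$ to $C^\infty$. We also show that $C^{1,1}$ is the optimal regularity for plurisubharmonic exhaustion functions that are bounded away from the boundary. In contrast, every plurisubharmonic function on a pseudoconvex open subset of $\ell^2$ is the limit of a decreasing sequence of $C^\infty$ plurisubharmonic functions.
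\end{abstract}

\tableofcontents

\section{Introduction}

Many arguments in complex analysis begin by replacing a plurisubharmonic (psh) function $u$ on an open set $\Omega$ with a smooth one. If $u$ is continuous and strictly psh, and $\varepsilon>0$ is a continuous function, one looks for a smooth psh function $v$ such that
\begin{equation}\label{uniform}
u\le v\le u+\varepsilon\quad\hbox{on }\Omega.
\end{equation}
For a general psh function $u$, one looks instead for smooth psh functions $v_k$ such that
\begin{equation}\label{monotone}
v_1\ge v_2\ge\cdots,\qquad \lim_{k\to\infty}v_k=u\quad\hbox{on }\Omega.
\end{equation}

In finite dimensions, convolution solves both problems locally. Richberg \cite{Ric} solved \eqref{uniform} on every complex manifold, and Forn\ae ss and Narasimhan \cite{FN} solved \eqref{monotone} on Stein spaces. For later developments see Demailly \cite{Dem92, Dem} and B\l ocki and Ko\l odziej \cite{BK}. One application of regularization is the existence of smooth psh exhaustion functions on pseudoconvex domains, on which the $L^2$ method in H\"ormander \cite{Hor} rests.

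The study of psh functions on Banach spaces goes back to Bremermann \cite{Bre}; see the books of Noverraz \cite{Nov} and Mujica \cite{Muj}, and Ortega Castillo \cite{Ort} for strict plurisubharmonicity. Three groups of results bear on \eqref{uniform} and \eqref{monotone} for $\Omega\subset\ell^2$.
\begin{itemize}
\item If $v$ is not required to be psh, then \eqref{uniform} has a real analytic solution, by Kurzweil \cite{Kur} (1954). Deville, Fonf and H\'ajek \cite{DFH} showed that convexity can be preserved as well: every equivalent norm on $\ell^2$ is a limit of analytic norms, uniformly on bounded sets. Uniform control of the derivatives is more restrictive. Lasry and Lions \cite{LL} approximated uniformly continuous functions by functions with Lipschitz gradient, while Nemirovskii and Semenov \cite{NS} showed that a \emph{uniformly} continuous second derivative cannot always be achieved.

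\item Lempert \cite{Lem} (2004) proved that a locally bounded function on a pseudoconvex open subset of a space with an unconditional basis has a psh majorant, and Patyi \cite{Pat} extended this to Schauder bases. By Zerhusen \cite{Zer}, on $\Omega\subset\ell^2$ the majorant can be taken to be $\|f\|$ with $f:\Omega\to\ell^2$ holomorphic. This yields smooth psh majorants, but no upper bound for them.

\item The $L^2$ method of Wang, Yu and Zhang \cite{WYZ} needs a psh exhaustion function which is bounded on every \emph{uniformly included} set, that is, on every bounded set at positive distance from $\partial\Omega$. Wang and Zhang \cite{WZ} (2024) constructed such a function on each pseudoconvex domain in $\ell^2$. It is smooth in the sense that its partial derivatives of all orders are continuous. They left open whether the exhaustion function $\|f\|$ provided by \cite{Zer} has the required bounds.
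\end{itemize}

None of these results decides whether \eqref{uniform} or \eqref{monotone} can be solved by Fr\'echet smooth psh functions, and to our knowledge both questions were open. The classical proofs break down at two points. Convolution with a measure on $\ell^2$ preserves plurisubharmonicity, but it regularizes only along a proper subspace. Moreover, Richberg's patching argument uses a locally finite cover by relatively compact sets.

This paper answers both questions. Throughout, differentiability is meant in the sense of Fr\'echet. We prove the following.
\begin{itemize}
\item \emph{Richberg's theorem fails on $\ell^2$, even locally} (Theorem \ref{main}). We construct strictly psh functions $u_0\in C^0(\ell^2)$ and $u_1\in C^{1,1}(\ell^2)$ such that, on every ball of radius $R$, the uniform distance from $u_0$ to the $C^1$ psh functions, and from $u_1$ to the $C^2$ psh functions, is at least $R^2/2$. Unlike in \cite{NS}, no uniformity is asked of the derivatives. A counterexample of the first kind exists on every infinite dimensional reflexive space with a basis (Proposition \ref{reflexive}).

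\item \emph{These are the only two gaps} (Theorem \ref{richberg} and Corollary \ref{three}). On any open subset of $\ell^2$, problem \eqref{uniform} has a $C^{1,1}_{\rm loc}$ solution if $u$ is locally uniformly continuous, and a $C^\infty$ solution if $u$ is of class $C^2$.

\item \emph{The optimal regularity of exhaustion functions is $C^{1,1}$.} Every pseudoconvex open set has a strictly psh exhaustion function which, together with its gradient, is bounded and Lipschitz on uniformly included sets (Theorem \ref{exhaustion}). But there is a bounded pseudoconvex domain on which no $C^2$ psh exhaustion function is bounded on such sets (Example \ref{domain}). In particular, the question in \cite{WZ} has a negative answer.

\item \emph{The Forn\ae ss--Narasimhan theorem holds on $\ell^2$} (Theorem \ref{decreasing}). On a pseudoconvex open set, problem \eqref{monotone} always has a $C^\infty$ solution.
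\end{itemize}

The counterexamples rest on the following observation. The three cube roots of unity have the same moments as the unit circle up to order two. Hence a $C^2$ psh function almost satisfies the mean value inequality on small equilateral triangles in complex lines, whereas a $C^{1,1}$ psh function may be smaller at all three vertices than at the center. In finite dimensions such a defect can persist at small scales only on a null set. In $\ell^2$ it can occur at every point and every scale, because new coordinate directions are always available.

\section{Preliminaries}

\subsection{Notation and a fact on closed bounded sets}

Let $(e_j)_{j\ge1}$ be the standard basis of the complex space $\ell^2$, and write $x=\sum_j x_je_j$. We denote by $P_n$ the orthogonal projection onto $\C^n=\hbox{span}\{e_1,\dots,e_n\}$, with $P_0=0$, and put $Q_n=I-P_n$. The open ball with center $a$ and radius $r$ is $B(a,r)$. A function is of class $C^{1,1}$ (resp.\ $C^{1,1}_{\rm loc}$) if it is differentiable with Lipschitz (resp.\ locally Lipschitz) gradient. It is \emph{locally uniformly continuous} if it is uniformly continuous on a neighborhood of each point. Every $C^1$ function has this property.

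\begin{lemma}\label{farthest}
Every nonempty closed bounded set $Z\subset\ell^2$ contains a point $x$ such that each sequence in $Z$ converging weakly to $x$ converges to $x$ in norm.
\end{lemma}

\begin{proof}
By Edelstein \cite{Ede}, for a dense set of $b\in\ell^2$ the function $\|\cdot-b\|$ attains its supremum on $Z$. Fix such a $b$ and a maximum point $x$. For $y\in Z$, expanding $\|y-b\|^2\le\|x-b\|^2$ gives $\|y-x\|^2\le 2|\langle y-x,x-b\rangle|$, and the claim follows.
\end{proof}

\subsection{Plurisubharmonic functions on $\ell^2$}

Let $\Omega\subset\ell^2$ be open. A function $u:\Omega\to[-\infty,\infty)$ is psh if it is upper semicontinuous and satisfies the mean value inequality on each closed affine disc in $\Omega$. This is a local property. We call $u$ \emph{strictly psh} if each point has a neighborhood on which $u-c\|x\|^2$ is psh for some $c>0$. The set $\Omega$ is \emph{pseudoconvex} if $-\log\dist(\cdot,\partial\Omega)$ is psh, or equivalently if its finite dimensional sections are pseudoconvex \cite[\S37]{Muj}. Put
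\begin{equation}\label{delta}
\delta(x)=\min\big\{\dist(x,\partial\Omega),\,(1+\|x\|)^{-1}\big\}.
\end{equation}
This function is $1$-Lipschitz with values in $(0,1]$, and $-\log\delta$ is psh when $\Omega$ is pseudoconvex. As in \cite{WZ}, a set $K\subset\Omega$ is uniformly included if $\inf_K\delta>0$, and an \emph{exhaustion function} is one whose sublevel sets are uniformly included.

We use two standard constructions. First, by Fatou's lemma, the upper semicontinuous regularization of the supremum of a family of psh functions is psh, provided that the family is locally bounded above. Hence an upper semicontinuous $g:\Omega\to\R$ has a largest psh minorant, denoted by $\env g$.

Second, fix an even smooth probability density $\vartheta$ supported in $[-1/4,1/4]$. For $s=(s_1,\dots,s_m)$ with $s_i>0$, the \emph{regularized maximum} \cite[Chapter I, Lemma 5.18]{Dem} is
\[
M_s(t_1,\dots,t_m)=\int_{\R^m}\max_i\,(t_i+s_i\xi_i)\prod_i\vartheta(\xi_i)\,d\xi .
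\]
It is smooth, convex and nondecreasing in each variable, it is at least $\max_it_i$, and it commutes with adding the same number to all $t_i$. So it preserves plurisubharmonicity and strict plurisubharmonicity.

For $h\in\ell^2$ we write $\Av_hv(x)=\frac12\big(v(x+h)+v(x-h)\big)$.

\begin{lemma}\label{semiconcave}
Let $v$ be psh and locally bounded on a ball $B$. Suppose that $\Av_hv(x)-v(x)\le\lambda\|h\|^2$ whenever $x\pm h\in B$. Then $v$ is differentiable and $\nabla v$ is $6\lambda$-Lipschitz on $B$.
\end{lemma}

\begin{proof}
The function $v-\lambda\|x\|^2$ is midpoint concave and locally bounded, hence concave and continuous. For a unit vector $e$, put $f(\xi+i\eta)=v(x+(\xi+i\eta)e)$. In the sense of distributions, $f_{\eta\eta}\le2\lambda$ and $\Delta f\ge0$, so $f_{\xi\xi}\ge-2\lambda$. Thus $v+\lambda\|x\|^2$ is convex. The supporting functionals of the concave and of the convex function show that $v$ is differentiable, and that
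\[
|v(y)-v(x)-\re\langle\nabla v(x),y-x\rangle|\le\lambda\|y-x\|^2,\qquad x,y\in B.
\]
For $y$ close to $x$ and $\|h\|=\|y-x\|$, apply this to the pairs $(x,y+h)$, $(x,y)$ and $(y,y+h)$. We get $|\re\langle\nabla v(y)-\nabla v(x),h\rangle|\le6\lambda\|h\|^2$. So $\nabla v$ is locally $6\lambda$-Lipschitz, which suffices because $B$ is convex.
\end{proof}

\subsection{A family of cut-off functions on $\ell^2$}

The next lemma replaces local compactness in the patching argument. The family it provides is a variant of the sup-partitions of unity used in smooth approximation; see H\'ajek and Johanis \cite[Chapter 7]{HJ}.

\begin{lemma}\label{cutoff}
There is an absolute constant $C_0\ge1$ with the following property. For each cover of an open set $\Omega\subset\ell^2$ by open subsets, there are balls $B_i=B(b_i,r_i)$ with $r_i\le1$ and $C^\infty$ functions $\theta_i:\ell^2\to[0,1]$ such that:

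{\rm 1)} each $B_i$ lies in a member of the cover, $\supp\theta_i\subset B_i$, and $\|D^2\theta_i\|\le C_0r_i^{-2}$;

{\rm 2)} the sets $\supp\theta_i$ form a locally finite family in $\Omega$, and the sets $\{\theta_i=1\}$ cover $\Omega$.
\end{lemma}

\begin{proof}
Let $\rho(x)$ be the supremum of those $s\le1$ for which $B(x,s)$ lies in a member of the cover. It is positive and $1$-Lipschitz on $\Omega$. Fix a smooth $\alpha:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[4,\infty)$. For $\tau\in\{2^{-k}:k\ge1\}$ and $n\ge0$, choose a lattice $\Lambda_{\tau,n}\subset\C^n$ that is within distance $\tau$ of every point of $\C^n$. Our indices are the triples $i=(\tau,n,b)$ with $b\in\Lambda_{\tau,n}\cap\Omega$ and $5\tau\le\rho(b)\le16\tau$. Put $B_i=B(b,4\tau)$ and
\[
\theta_i(x)=\alpha\Big(\frac{\|x-b\|^2}{2\tau^2}\Big)\Big[1-\alpha\Big(\frac{4\|Q_{n-1}x\|^2}{\tau^2}\Big)\Big],
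\]
omitting the second factor if $n=0$. Then $\supp\theta_i\subset B(b,3\tau)$, and 1) follows by scaling.

Given $x\in\Omega$, choose $\tau$ with $7\tau\le\rho(x)<14\tau$, then the least $n$ with $\|Q_nx\|\le\tau$, and then $b\in\Lambda_{\tau,n}$ with $\|P_nx-b\|\le\tau$. Since $\|x-b\|^2\le2\tau^2$, the triple $i=(\tau,n,b)$ is an index, and $\theta_i(x)=1$.

On $\supp\theta_i$ we have $2\tau\le\rho\le19\tau$. So only finitely many values of $\tau$ occur near a given point $x$; let $\tau_0$ be the least. For all large $n$ we have $\|Q_{n-1}y\|<\tau_0/2$ on $B(x,\tau_0/4)$, and then the second factor vanishes there. For each of the finitely many remaining pairs $(\tau,n)$, only finitely many $b$ lie in a bounded set. This proves 2).
\end{proof}

\section{Uniform regularization on $\ell^2$}

The Lasry--Lions regularization \cite{LL} is an inf-convolution followed by a sup-convolution, and the first step need not preserve plurisubharmonicity. We replace the second step by the psh envelope. Its second differences are estimated by averaging translates, a device that goes back to Bedford and Taylor \cite{BT}; see also Berman \cite{Ber}.

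\begin{lemma}\label{ball}
If $u$ is psh and uniformly continuous on $B(a,3r)$, then $u$ is a uniform limit on $B(a,r)$ of psh functions of class $C^{1,1}$.
\end{lemma}

\begin{proof}
Choose $m>\sup|u|$ and put $q(x)=2m(\|x-a\|/r-1)-m$. Then $q<u$ on $B(a,r)$, and $q>u$ where $2r\le\|x-a\|<3r$. So $\max(u,q)$, extended by $q$, is a uniformly continuous psh function $\tilde u$ on $\ell^2$ that equals $u$ on $B(a,r)$.

Given $\epsilon>0$, choose $\lambda$ such that $|\tilde u(x)-\tilde u(y)|\le\epsilon+\lambda\|x-y\|^2$ for all $x,y$. Put
\[
g(x)=\epsilon+\inf_y\big(\tilde u(y)+\lambda\|x-y\|^2\big),\qquad v=\env g.
\]
Then $\tilde u\le v\le g\le\tilde u+\epsilon$ and $\Av_hg\le g+\lambda\|h\|^2$. Hence $\Av_hv-\lambda\|h\|^2$ is a psh minorant of $g$, and so it is at most $v$. Lemma \ref{semiconcave} gives $v\in C^{1,1}$.
\end{proof}

\begin{theorem}\label{richberg}
Let $u$ be strictly psh and locally uniformly continuous on an open set $\Omega\subset\ell^2$, and let $\varepsilon:\Omega\to(0,\infty)$ be continuous. Then there is a strictly psh $v\in C^{1,1}_{\rm loc}(\Omega)$ with $u\le v\le u+\varepsilon$. If $u\in C^2(\Omega)$, then $v$ can be chosen in $C^\infty(\Omega)$.
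\end{theorem}

\begin{proof}
Let $\mathcal C$ be the class $C^{1,1}_{\rm loc}$ in the first case and $C^\infty$ in the second. We claim that each point has a neighborhood $U$ and a constant $c>0$, with $c<\varepsilon$ on $U$, such that on every ball $B(b,r)\subset U$ there is $w\in\mathcal C$ satisfying
\begin{equation}\label{local}
w-c\|x\|^2\hbox{ is psh},\qquad |w-u|\le\frac{cr^2}{8C_0}.
\end{equation}
Choose $c$ so that $c<\varepsilon$ and $u-c\|x\|^2$ is psh near the point. In the first case, apply Lemma \ref{ball} to $u-c\|x\|^2$. In the second, take $U$ so small that $D^2u$ oscillates by at most $c/(4C_0)$ on it, and let $w$ be the second order Taylor polynomial of $u$ at $b$.

Apply Lemma \ref{cutoff} to this cover. On each $B_i$ we obtain $c_i$ and $w_i$ as in \eqref{local}. Put
\[
s_i=\frac{c_ir_i^2}{2C_0},\qquad v_i=w_i+s_i(2\theta_i-1).
\]
Since $\|D^2(2s_i\theta_i)\|\le c_i$, the function $v_i-\frac12c_i\|x\|^2$ is psh on $B_i$. Let $I(x)$ be the finite set of those $i$ with $x\in\supp\theta_i$. Define $v(x)$ as the regularized maximum of the numbers $v_i(x)$, $i\in I(x)$, with parameters $s_i$.

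We have $|w_i-u|\le s_i/4$. So, for $x\in B_i$ and $|\xi_i|\le1/4$, the number $v_i(x)+s_i\xi_i-u(x)$ is positive if $\theta_i(x)=1$, negative if $\theta_i(x)=0$, and always at most $3s_i/2<\varepsilon(x)$. As some $\theta_i(x)$ equals $1$, we get $u\le v\le u+\varepsilon$. For the same reason, $v(x)$ does not change if we add to $I(x)$ finitely many indices with $x\in B_i$ and $\theta_i(x)=0$.

Fix $a\in\Omega$. For $x$ near $a$ we have $I(x)\subset I(a)$, and $x\in B_i$ for all $i\in I(a)$. Near $a$, therefore, $v$ is the regularized maximum of the fixed finite family $(v_i)_{i\in I(a)}$. Hence it is strictly psh and of class $\mathcal C$.
\end{proof}

The number of overlapping cut-off functions is unbounded, so this proof gives no uniform bound on the derivatives. For exhaustion functions we obtain such a bound from a single global envelope.

\begin{theorem}\label{exhaustion}
Let $\Omega\subset\ell^2$ be pseudoconvex and let $\delta$ be given by \eqref{delta}. There is a strictly psh function $\psi\in C^{1,1}_{\rm loc}(\Omega)$ such that
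\[
0\le\psi+\log\delta-2\|x\|^2\le1,
\]
and $\nabla\psi$ is $C\delta(a)^{-4}$-Lipschitz on $B(a,\delta(a)/10)$ for each $a\in\Omega$, with $C$ an absolute constant. In particular, $\psi$ is an exhaustion function, and $\psi$ and $\nabla\psi$ are bounded and Lipschitz on every uniformly included set.
\end{theorem}

\begin{proof}
Put $u=-\log\delta+\|x\|^2$. It is $4/\delta(a)$-Lipschitz on $B_a=B(a,\delta(a)/2)$. By the arithmetic-geometric mean inequality,
\[
q_a(x):=u(a)+\frac{\delta(a)^2}{128}+\frac{512}{\delta(a)^4}\|x-a\|^2\ge u(x),\qquad x\in B_a.
\]
The function $g(x)=\inf\{q_a(x):x\in B_a\}$ is upper semicontinuous, and $v=\env g$ satisfies
\begin{equation}\label{pinch}
u\le v\le g\le u+\delta^2/128.
\end{equation}
If $x\in B_a$ and $\|x-a\|\ge\delta(a)/4$, then $q_a(x)\ge u(x)-2+32$. So only centers with $\|x-a\|<\delta(a)/4$ matter in the infimum. For these, $\delta(x)<5\delta(a)/4$, and $x\pm h\in B_a$ whenever $5\|h\|\le\delta(x)$. It follows that
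\begin{equation}\label{obstacle}
\Av_hg-g\le1250\,\delta^{-4}\|h\|^2\quad\hbox{on }\Omega_h:=\{\delta\ge5\|h\|\}.
\end{equation}

Fix $h\ne0$, and let $S\ge0$ be the least constant such that $\Av_hv-v\le S\delta^{-4}\|h\|^2$ on $\Omega_h$. By \eqref{pinch} and the Lipschitz bound for $u$, we have $\Av_hv-v\le1$ on $\Omega_h$. Hence $S<\infty$, and at points of $\Omega_h$ with $\delta\le10\|h\|$ the inequality holds with $100$ in place of $S$.

Now let $\delta(a)>10\|h\|$ and $r=\delta(a)/2$. Then $B_a\subset\Omega_h$, and on $B_a$ we have
\[
\Av_hv-v\le m:=Sr^{-4}\|h\|^2,\qquad \Av_hg-g\le l:=1250\,r^{-4}\|h\|^2.
\]
For $\sigma>m/r^2$, consider on $B_a$ the function
\[
w=\frac{\Av_hv-l+\sigma\,(u-\|x-a\|^2)}{1+\sigma}.
\]
It is psh and at most $g$. Moreover, $(1+\sigma)(w-v)\le m-\sigma\|x-a\|^2$, which is negative outside a smaller concentric ball. Thus $\max(v,w)$, extended by $v$, is a psh minorant of $g$ on $\Omega$. This forces $w\le v$. Evaluating at $a$ and using \eqref{pinch}, we get
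\[
\Av_hv(a)-v(a)\le l+\sigma\big(v(a)-u(a)\big)\le l+\sigma r^2/32.
\]
As $\sigma\downarrow m/r^2$, the right side tends to $(20000+S/2)\,\delta(a)^{-4}\|h\|^2$. Consequently $S\le20000+S/2$, that is, $S\le40000$.

Lemma \ref{semiconcave} now applies to $v$ on each ball $B(a,\delta(a)/10)$, and $\psi=v+\|x\|^2$ has the stated bounds. If $K$ is uniformly included, then $\psi$ and the Lipschitz constant of $\nabla\psi$ are uniformly bounded on balls of a fixed radius centered in $K$. So $\nabla\psi$ is uniformly bounded there too, and the last assertion follows.
\end{proof}

\section{Smoothing by decreasing sequences on $\ell^2$}

In this section $\Omega\subset\ell^2$ is pseudoconvex, $0\in\Omega$, and $u$ is psh on $\Omega$. We reduce \eqref{monotone} to a sequence of problems on finite dimensional Hartogs domains. Exhaustions by ball bundles over finite dimensional bases are familiar from the Levi problem and from psh domination \cite{GK, Lem, Pat}.

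We use the following facts about a pseudoconvex open set $G\subset\C^m$. Hulls are holomorphic hulls.
\begin{itemize}
\item[(F1)] Every psh function on $G$ is the limit of a decreasing sequence of smooth psh functions \cite[Theorem 5.5]{FN}.
\item[(F2)] If a compact set $L\subset G$ equals its hull in $G$, and $W$ is a neighborhood of $L$, then some smooth psh function on $G$ is negative on $L$ and positive on $G\setminus W$ \cite[Theorem 2.6.11]{Hor}.
\item[(F3)] If $G'\subset G$ is pseudoconvex and $\mathcal O(G)$ is dense in $\mathcal O(G')$, then the hull in $G$ of a compact subset of $G'$ is a compact subset of $G'$ \cite[Theorem 4.3.3]{Hor}.
\item[(F4)] Holomorphic functions on a closed complex submanifold of $G$ extend to $G$ \cite[Theorem 7.4.8]{Hor}.
\end{itemize}
A set or function on $\C^n\times\C$ is \emph{invariant} if it is unchanged by rotations of the last coordinate. A function is \emph{admissible} if it is smooth, psh and invariant.

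\begin{lemma}\label{extension}
Let $G$ be an invariant pseudoconvex open set, and let $L\subset G$ be an invariant compact set equal to its hull. Let $g$ be admissible on $G$, and let $f$ be admissible near $L$ with $f>g$ on $L$. Then there is an admissible $F$ on $G$ such that $F>g$ on $G$ and $F=f$ on $L$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $f>g+2\eta$ on $L$. Let $W$ be an invariant open neighborhood of $L$, relatively compact in $G$ and in the domain of $f$. Take a function as in (F2), average it over rotations, and compose it with a smooth convex function that vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. We obtain an admissible $\rho\ge0$ that vanishes on $L$ and is positive on $\partial W$. For large $C$, the function $g'=g+\eta+C\rho$ exceeds $f+\eta$ on $\partial W$. Put $F=M_{(\eta,\eta)}(f,g')$ on $W$ and $F=g'$ elsewhere. Since $M_{(\eta,\eta)}(t_1,t_2)=\max(t_1,t_2)$ for $|t_1-t_2|\ge\eta$, this function has the required properties.
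\end{proof}

Define $\pi_n:\ell^2\to\C^n\times\C$ and $p_n:\C^n\times\C^2\to\C^n\times\C$ by
\[
\pi_n(x)=(P_nx,\|Q_nx\|),\qquad p_n(z,\tau)=(z,|\tau|),
\]
so that $\pi_n=p_n\circ\pi_{n+1}$. For $(z,t)\in\C^n\times\C$, let
\[
K_n(z,t)=\{z+ty:\ y\in Q_n\ell^2,\ \|y\|\le1\}.
\]
Let $G_n$ be the union, over $c\in\R$, of the interiors of the sets
\[
\big\{(z,t):\ K_n(z,t)\subset\{x\in\Omega:u(x)<c\}\big\}.
\]
Let $U_n$ be the upper semicontinuous regularization of $\sup_{K_n(z,t)}u$ on $G_n$. It is psh and invariant. Since $x\in K_n(\pi_nx)$, we have $\pi_n^{-1}(G_n)\subset\Omega$, and $u\le U_n\circ\pi_n$ there.

\begin{lemma}\label{hartogs}
Put $G_n'=p_n^{-1}(G_n)$.

{\rm 1)} The sets $G_n$ and $G_n'$ are pseudoconvex, $G_n'\subset G_{n+1}$, and $U_{n+1}\le U_n\circ p_n$ on $G_n'$.

{\rm 2)} The hull in $G_{n+1}$ of a compact subset of $G_n'$ is a compact subset of $G_n'$.

{\rm 3)} If $f$ is admissible on $G_n$, then $f\circ p_n$ is admissible on $G_n'$, and $f\circ\pi_n$ is smooth and psh on $\pi_n^{-1}(G_n)$.
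\end{lemma}

\begin{proof}
By the definition, if $(z,t)\in G_n$ and $|t'|\le|t|$, then $(z,t')\in G_n$. Since $u$ is locally bounded above, $(z,0)\in G_n$ if and only if $z\in\Omega$.

1) For fixed $y$ and $c$, the set of $(z,t)$ with $z+ty\in\{u<c\}$ is pseudoconvex. Interiors of intersections, and increasing unions, of pseudoconvex sets are pseudoconvex. This applies to $G_n$. It also applies to the open set $G_n'$, which consists of the $(z,\tau)$ such that $(z,\langle\tau,e\rangle)\in G_n$ for all unit vectors $e\in\C^2$. The other two assertions follow from $K_{n+1}(\xi)\subset K_n(p_n\xi)$.

2) A holomorphic function on $G_n'$ is a locally uniformly convergent series of homogeneous polynomials in $\tau$. Its coefficients are holomorphic on $\Omega\cap\C^n=G_{n+1}\cap\{\tau=0\}$, so by (F4) they extend to $G_{n+1}$. Hence (F3) applies.

3) By Whitney's theorem on even functions \cite{Whi}, near $t=0$ the function $f$ is a smooth function of $(z,|t|^2)$. So both compositions are smooth. They are psh because $f$ is nondecreasing in $|t|$, which gives $f(z,\|y\|)=\max_{\|e\|\le1}f(z,\langle y,e\rangle)$.
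\end{proof}

\begin{theorem}\label{decreasing}
Every psh function $u$ on a pseudoconvex open set $\Omega\subset\ell^2$ is the pointwise limit of a decreasing sequence of psh functions $v_k\in C^\infty(\Omega)$.
\end{theorem}

\begin{proof}
After a translation, $0\in\Omega$. Choose inductively compact sets $L_n\subset G_n$ such that $p_n^{-1}(L_n)\subset L_{n+1}$, and such that $L_n$ contains all $\xi\in G_n$ with $|\xi|\le n$ and $\dist(\xi,\partial G_n)\ge1/n$. We construct admissible functions
\[
f_{1,n}>f_{2,n}>\cdots>f_{n,n}>U_n\quad\hbox{on }G_n
\]
with the following two properties:
\begin{align}
f_{k,n+1}&=f_{k,n}\circ p_n\quad\hbox{on }p_n^{-1}(L_n),\quad k\le n,\label{compatible}\\
f_{n,n}(\xi)&\le\frac1n+\max\Big\{-n,\ \sup_{\xi'\in L_n,\ |\xi'-\xi|\le1/n}U_n(\xi')\Big\},\quad\xi\in L_n.\label{close}
\end{align}

By (F1), averaging over rotations and adding $1/m$, there are admissible functions $g_{m,n}>U_n$ that decrease to $U_n$ as $m\to\infty$. On any compact set their maxima decrease to the maximum of $U_n$. Writing $L_n$ as a finite union of compact sets of diameter at most $1/n$, we see that $g_{m,n}$ satisfies the bound in \eqref{close} for all large $m$. This gives $f_{1,1}$.

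Suppose that stage $n$ is complete. Let $L$ be the hull of $p_n^{-1}(L_n)$ in $G_{n+1}$. By Lemma \ref{hartogs}, it is an invariant compact subset of $G_n'$, and $f_{n,n}\circ p_n>U_{n+1}$ on $L$. By compactness, $g_{m,n+1}<f_{n,n}\circ p_n$ on $L$ for all large $m$. Let $f_{n+1,n+1}$ be such a function that also satisfies \eqref{close}. Then, for $k=n,n-1,\dots,1$, define $f_{k,n+1}$ by Lemma \ref{extension} with $g=f_{k+1,n+1}$ and $f=f_{k,n}\circ p_n$. The hypothesis $f>g$ on $L$ holds at each step, because for $k<n$ we have $g=f_{k+1,n}\circ p_n$ on $L$. This finishes the induction.

Let $V_n$ be the interior of $\pi_n^{-1}(L_n)$. These sets increase and lie in $\Omega$. Fix $x\in\Omega$, and let $r>0$ be so small that $B(x,r)\subset\Omega$ and $u$ is bounded above there. If $\|Q_nx\|<r/4$ and $|\xi-\pi_nx|<r/4$, then $K_n(\xi)\subset B(x,r)$. So for large $n$,
\begin{equation}\label{near}
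\xi\in G_n\quad\hbox{and}\quad U_n(\xi)\le\sup_{B(x,r)}u\qquad\hbox{whenever }|\xi-\pi_nx|<r/4.
\end{equation}
Since $\pi_n$ is $1$-Lipschitz, $x\in V_n$ for large $n$. Thus the sets $V_n$ cover $\Omega$.

By \eqref{compatible} and Lemma \ref{hartogs}, the formula $v_k=f_{k,n}\circ\pi_n$ on $V_n$, for $n\ge k$, defines a smooth psh function on $\Omega$. We have $v_k>v_{k+1}>u$. By \eqref{close} and \eqref{near}, $\lim_nv_n(x)\le\sup_{B(x,r)}u$. Letting $r\to0$ and using upper semicontinuity, we obtain $\lim_nv_n(x)=u(x)$.
\end{proof}

\section{Failure of Richberg's theorem on $\ell^2$}

Both counterexamples have the form
\begin{equation}\label{sum}
u(x)=\sum_{j=1}^\infty\phi_j(x_j),
\end{equation}
where the $\phi_j$ are continuous on $\C$, $\phi_j-|z|^2$ is subharmonic, and $|\phi_j(z)|\le C|z|^2$ with $C$ independent of $j$. The tails of the series are bounded by $C\|Q_nx\|^2$, so it converges uniformly on compact sets. Hence $u$ is continuous and $u-\|x\|^2$ is psh.

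For the first function, let
\[
F_j=\{2^{-k}\zeta:\ 1\le k\le j,\ \zeta^j=1\}.
\]
Around the points $p\in F_j$ take disjoint discs $D_p$ of radii less than $|p|/2$. Take $\chi_p\in C_c^\infty(D_p)$ with $0\le\chi_p\le1$ and $\chi_p=1$ near $p$. The Laplacian of $\sum_p\chi_p\log|z-p|$ is bounded below, so for small $\epsilon>0$ the function
\[
\sigma_j(z)=|z|^2+\epsilon\sum_{p\in F_j}\chi_p(z)\log|z-p|
\]
is subharmonic. On each $D_p$ replace it by $\max(\sigma_j,-2|p|^2)$, which changes nothing near $\partial D_p$. The result is continuous, subharmonic, and lies between $-8|z|^2$ and $|z|^2$. Adding $|z|^2$ gives a function $\phi_j$ as above, with
\begin{equation}\label{wells}
\phi_j(p)=-|p|^2,\qquad p\in F_j.
\end{equation}
We denote the corresponding sum \eqref{sum} by $u_0$.

For the second function, put
\[
H(\theta)=120-128\cos3\theta-5\cos6\theta,\qquad \phi(re^{i\theta})=r^2\Big(1+\frac2{13}H(\theta)\Big).
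\]
The function $\phi$ is homogeneous of degree two and smooth off the origin, so its gradient is Lipschitz on $\C$. Moreover,
\[
\Delta\big(r^2H(\theta)\big)=4H+H''=320(1+\cos3\theta)^2\ge0,
\]
so $\phi-|z|^2$ is subharmonic. Since $H(0)=-13$,
\begin{equation}\label{rays}
\phi(t\zeta)=-t^2,\qquad t\ge0,\ \zeta^3=1.
\end{equation}
We denote by $u_1$ the sum \eqref{sum} with $\phi_j=\phi$ for all $j$. Its gradient is $(\nabla\phi(x_j))_j$, so $u_1\in C^{1,1}(\ell^2)$.

The next proposition says that one can travel a definite distance from any point so that $u_0$ or $u_1$ drops, while a given smoother psh function hardly drops at all. Testing Taylor expansions along weakly null directions is an idea of Kurzweil \cite{Kur} and of Bonic and Frampton \cite{BF}, who used it to rule out smooth bump functions.

\begin{proposition}\label{travel}
Let $u=u_0$ or $u=u_1$. Let $a\in\ell^2$, $R>0$ and $0<\kappa<1$, and put
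\[
E=\big\{x:\ \|x-a\|\le R,\ u(x)\le u(a)-(1-\kappa)\|x-a\|^2\big\}.
\]
Let $v$ be psh on an open set containing $E$. Assume that $v$ is locally uniformly continuous if $u=u_0$, and twice differentiable at each point if $u=u_1$. Then the set
\[
Z=\{x\in E:\ v(x)\ge v(a)-\kappa\|x-a\|^2\}
\]
satisfies $\sup_{x\in Z}\|x-a\|=R$.
\end{proposition}

\begin{proof}
The set $Z$ is closed, bounded, and contains $a$. Let $x\in Z$ be given by Lemma \ref{farthest}, and suppose that $\|x-a\|<R$. Take $t=2^{-k}$ so small that $\|x-a\|^2+t^2<R^2$ and $v$ is defined on $B(x,2t)$. We claim that, after decreasing $t$, there are numbers $\zeta_j$ of modulus one such that the points
\begin{equation}\label{step}
x^{(j)}=x+(t\zeta_j-x_j)e_j
\end{equation}
satisfy
\begin{equation}\label{limits}
\lim_{j\to\infty}u(x^{(j)})=u(x)-t^2,\qquad\liminf_{j\to\infty}v(x^{(j)})\ge v(x)-\frac\kappa2t^2.
\end{equation}
Note that $x_j\to0$ and $u(x^{(j)})=u(x)-\phi_j(x_j)+\phi_j(t\zeta_j)$.

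Suppose first that $u=u_0$. We may assume that $v$ is uniformly continuous on $B(x,2t)$. By the mean value inequality, there is $\omega_j$ with $|\omega_j|=1$ and $v(x+t\omega_je_j)\ge v(x)$. Let $\zeta_j$ be a $j$-th root of unity nearest to $\omega_j$. The distance from $x^{(j)}$ to $x+t\omega_je_j$ is at most $|x_j|+\pi t/j$, so
\begin{equation}\label{noloss}
\liminf_{j\to\infty}v(x^{(j)})\ge v(x).
\end{equation}
As $t\zeta_j\in F_j$ for $j\ge k$, the first part of \eqref{limits} follows from \eqref{wells}.

Suppose next that $u=u_1$. Write $T(h)=\frac12D^2v(x)(h,h)$. By Taylor's formula, we may assume that
\[
v(x+h)\ge v(x)+Dv(x)h+T(h)-\frac\kappa2\|h\|^2,\qquad\|h\|<2t.
\]
We have $T(\zeta e_j)=\re(\alpha_j\zeta^2)+\beta_j|\zeta|^2$, and $\beta_j\ge0$ because $v$ is psh. The squares of the three cube roots of unity add up to zero. So one of these roots, $\zeta_j$, satisfies $T(\zeta_je_j)\ge0$. For $h_j=x^{(j)}-x$ we have $Dv(x)h_j\to0$, $\|h_j\|\to t$ and $T(h_j)-t^2T(\zeta_je_j)\to0$. Together with \eqref{rays}, this gives \eqref{limits}.

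In both cases $\|x^{(j)}-a\|^2\to\|x-a\|^2+t^2$. By \eqref{limits}, all three inequalities defining $Z$ hold strictly in the limit, so $x^{(j)}\in Z$ for large $j$. But $x^{(j)}\to x$ weakly and $\|x^{(j)}-x\|\to t>0$, contrary to the choice of $x$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
The functions $u_0\in C^0(\ell^2)$ and $u_1\in C^{1,1}(\ell^2)$ are strictly psh. Let $v$ be any psh function on a ball $B(a,R)\subset\ell^2$.

{\rm 1)} If $v$ is locally uniformly continuous, in particular if $v\in C^1$, then
\[
\sup_{B(a,R)}|v-u_0|\ge R^2/2.
\]

{\rm 2)} If $v$ is twice differentiable at each point, in particular if $v\in C^2$, then
\[
\sup_{B(a,R)}|v-u_1|\ge R^2/2.
\]
\end{theorem}

\begin{proof}
Let $u$ be $u_0$ in case 1) and $u_1$ in case 2). We have already seen that $u-\|x\|^2$ is psh. Apply Proposition \ref{travel} with a radius $R'<R$ and with $\kappa<1/2$. On $Z$,
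\[
(v-u)(x)\ge(v-u)(a)+(1-2\kappa)\|x-a\|^2.
\]
Letting $\kappa\to0$ and $R'\to R$, we see that the oscillation of $v-u$ on $B(a,R)$ is at least $R^2$.
\end{proof}

Theorems \ref{richberg} and \ref{main} combine into the following statement.

\begin{corollary}\label{three}
Let $\Omega\subset\ell^2$ be open and nonempty. For a regularity class $\mathcal C$, let $[\mathcal C]$ be the set of uniform limits on $\Omega$ of strictly psh functions of class $\mathcal C$. Then
\[
[C^\infty]=[C^2]\ \subsetneq\ [C^{1,1}_{\rm loc}]=[C^1]\ \subsetneq\ [C^0].
\]
\end{corollary}

\begin{remark}
For continuous real-valued $u$, the convergence in Theorem \ref{decreasing} is uniform on compact sets, by Dini's theorem. For $u=u_0$ and $u=u_1$, Theorem \ref{main} shows that it cannot be uniform on any ball.
\end{remark}

\begin{example}\label{domain}
We show that $C^{1,1}$ cannot be improved to $C^2$ in Theorem \ref{exhaustion}. On $\C\times\ell^2\cong\ell^2$, let
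\[
\varrho(w,x)=|w|^2+u_1(x)+\tfrac14\|x\|^4-1,\qquad\Omega=\{\varrho<0\}.
\]
The function $\varrho$ is strictly psh, and its gradient is Lipschitz on bounded sets. The set $\Omega$ is pseudoconvex and bounded. It is star-shaped, because $\varrho(sw,sx)$ is a convex function of $s^2$ for $s\ge0$. On $\partial\Omega$ the derivative of $\varrho(sw,sx)$ at $s=1$ equals $2+\frac12\|x\|^4$, so the boundary is of class $C^{1,1}$. Put
\[
K=\big\{(w,x):\ |w|\le1,\ \tfrac12\le\|x\|\le1,\ u_1(x)\le-\tfrac12\|x\|^2\big\}.
\]
On $K$ we have $\varrho\le-\frac14\|x\|^2\le-\frac1{16}$, so $K$ is uniformly included in $\Omega$.

Let $\psi$ be any twice differentiable psh function on $\Omega$, and let $|w|<1$. Apply Proposition \ref{travel} with $u=u_1$, $a=0$, $R=1$, $\kappa\le1/2$ and $v=\psi(w,\cdot)$. This is allowed, since $\varrho(w,x)\le|w|^2-1<0$ for $x\in E$. We obtain a point $(w,x)\in K$ with $\psi(w,x)\ge\psi(w,0)-\kappa$. Letting $\kappa\to0$ gives
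\[
\psi(w,0)\le\sup_K\psi\qquad\hbox{for all }|w|<1.
\]
The disc $\{(w,0):|w|<1\}$ is not uniformly included in $\Omega$. Hence \emph{every twice differentiable psh exhaustion function on $\Omega$ is unbounded on $K$}.

In particular, suppose that $f:\Omega\to\ell^2$ is holomorphic and $\|f\|$ is an exhaustion function. Taking $\psi=\|f\|^2$, we see that $\|f\|$ is unbounded on $K$. So, however $f$ is chosen, $\|f\|$ is not in the class $C^\infty_F(\Omega)$ of \cite{WZ}, whose members are bounded on uniformly included sets.
\end{example}

Finally, we show that the first kind of failure does not depend on the Hilbert structure.

\begin{proposition}\label{reflexive}
Let $X$ be an infinite dimensional reflexive complex Banach space with a Schauder basis. There is a continuous psh function $u$ on $X$ such that $\sup|v-u|\ge1/8$ on the open unit ball, for every locally uniformly continuous psh function $v$ on that ball.
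\end{proposition}

\begin{proof}
We use the notation $e_j$, $x_j$, $P_n$, $Q_n$ for the normalized basis. Passing to the larger equivalent norm $\sup_n\|P_nx\|$, we may assume that $\|P_n\|\le1$. Then $|x_j|\le2\|x\|$. Put $F_j'=F_j\cup\{0\}$ and
\[
\lambda_j(z,q)=\epsilon_j\sum_{p\in F_j'\setminus\{q\}}\log|z-p|,\qquad z,q\in\C.
\]
Choose $\epsilon_j>0$ so small that, for $|z|\le2j$, we have $\lambda_j(z,q)\le2^{-j-3}$ for all $q$, and $\lambda_j(z,q)\ge-2^{-j-3}$ for some $q=q_j(z)$ with $|q-z|\le2^{-j}$. To achieve the latter, take $q=p$ when $z$ lies in a fixed small disc about $p\in F_j'$, and $q=z$ otherwise. Define
\[
u(x)=\sup_{y\in X}\Big(\sum_{j\ge1}\lambda_j(x_j,y_j)-\|y\|\Big).
\]
Let $u^{[n]}$ be defined in the same way, with $j\le n$ and $y\in P_nX$. It is real-valued, and it is a maximum of finitely many psh functions that are continuous into $[-\infty,\infty)$. So it is continuous and psh. For $\|x\|\le n$ we have
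\[
|u(x)-u^{[n]}(x)|\le\|Q_nx\|+2^{1-n}.
\]
Indeed, for the upper bound on $u$ replace $y$ by $P_ny$, and for the lower bound add $\sum_{j>n}q_j(x_j)e_j$ to $y\in P_nX$. Thus $u^{[n]}\to u$ uniformly on compact sets, and $u$ is continuous and psh.

Let $E$ be the closed set of all $x$ with $\|x\|\le3/4$ and $x_j\in F_j'$ for every $j$. For $x\in E$, only $y=x$ gives a finite value in the supremum. Hence $u(x)\le1/8-\|x\|$ on $E$, while $u(0)\ge-1/8$.

By Kadec's theorem \cite[Chapter II]{DGZ}, the separable space $X$ has an equivalent locally uniformly rotund norm $N$. For such a norm, weak convergence together with convergence of the norms implies norm convergence. For $\kappa>0$, put
\[
Z=\{x\in E:\ v(x)\ge v(0)-\kappa N(x)\}.
\]
By Asplund \cite{Asp}, in a reflexive locally uniformly rotund space each nonempty closed bounded set has a farthest point from some point. So $N(\cdot-b)$ attains its supremum on $Z$ at a point $x$, for some $b\in X$.

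Suppose that $\|x\|<1/2$. The argument for \eqref{noloss} did not use the inner product. It gives points $x^{(j)}$ as in \eqref{step}, with $t\le1/8$, that satisfy \eqref{noloss} and lie in $E$ for large $j$. A normalized basis of a reflexive space is weakly null, so $x^{(j)}\to x$ weakly, while $\|x^{(j)}-x\|\to t$. Therefore
\[
\liminf_jN(x^{(j)})>N(x),\qquad\liminf_jN(x^{(j)}-b)>N(x-b).
\]
The first inequality and \eqref{noloss} put $x^{(j)}$ in $Z$ for large $j$, and then the second contradicts the choice of $x$.

Hence $\|x\|\ge1/2$, and $(v-u)(x)\ge(v-u)(0)+1/4-\kappa N(x)$. Since $N$ is bounded on $E$, the claim follows on letting $\kappa\to0$.
\end{proof}

\end{document}
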